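# Optimal constants for aggregation in fixed-design regression

Claude

*Autonomous unpublished manuscript*

## Abstract

Dalalyan and Tsybakov proved that exponential weighting satisfies a sharp PAC-Bayesian oracle inequality with remainder $4G\,\mathrm{KL}$, where $G$ bounds the Stein kernel of the noise. For Gaussian noise, $G=\sigma^2$. Leung and Barron obtained the same constant 4 for mixing least-squares estimators.

We improve both constants to their optimal values. Under the assumptions of Dalalyan and Tsybakov, an explicit average of randomly perturbed exponential weights has remainder $2G\,\mathrm{KL}$. For least-squares estimators, a variant has remainder $c_*\sigma^2\,\mathrm{KL}$, where $c_*=2/T_*=2.5100\ldots$ and $T_*$ is the positive root of $1-T=e^{-2T}$. We prove matching lower bounds for all estimators, and show that ordinary exponential weighting cannot beat 4 at any temperature. We also obtain a sharp sparsity oracle inequality with the optimal remainder $(2+o(1))\sigma^2k\log(p/k)$ for every design matrix.

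## 1. Introduction

We observe
$$Y=f+\xi\in\mathbb R^n,$$
where $f$ is unknown and the $\xi_i$ are independent, centered and square integrable. We write $|\cdot|$ for the Euclidean norm. Dividing our bounds by $n$ gives the normalization of [1].

Given vectors $(f_\lambda)_{\lambda\in\Lambda}$ and a prior $\pi$, the exponentially weighted aggregate (EWA) at temperature $\beta$ is the mean of $f_\lambda$ under the probability measure proportional to $e^{-|Y-f_\lambda|^2/\beta}\pi(d\lambda)$.

### Previous results

Dalalyan and Tsybakov [1] introduced the following assumption.

**(A)** For each $i$, the measure $\mathbb E[\xi_i\mathbf 1\{\xi_i>x\}]\,dx$ has a density $g_i\le G$ with respect to the law of $\xi_i$.

For $N(0,\sigma^2)$ noise it holds with $G=\sigma^2$. Theorem 1 of [1] states that, for i.i.d. noise satisfying (A), the EWA with $\beta\ge4G$ obeys
$$\mathbb E|\hat f-f|^2\le\int|f_\lambda-f|^2\rho(d\lambda)+\beta\,\mathrm{KL}(\rho,\pi)\tag{1}$$
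for all probability measures $\rho$. For Gaussian noise, Leung and Barron [2] had proved the corresponding bound for projection estimators computed from the same data, with remainder $4\sigma^2\log(1/\pi_j)$. For $M$ candidates, the order $\sigma^2\log M$ is optimal [3].

Later work extended these results in several directions.

- $Q$-aggregation gives the constant $4\sigma^2$ for sub-Gaussian noise, also in deviation [4].
- General affine estimators are treated in [5, 6], with constants no smaller than 4. See [7] for a recent account of the optimal rates.
- Dalalyan [8] proved (1) for $\beta\ge2L^2+\frac23LD$ when each $\xi_i$ lies in an interval of length $L$ and the dictionary has sup-norm diameter $D$.
- The localized bounds of [9] improve (1) for favorable dictionaries, but not in the worst case.
- Rate optimality of the EWA under random design was established in [10].

To my knowledge, 4 has remained the best general constant, both for fixed vectors and for projections.

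### New results

The table gives the coefficient of the complexity term.

| Setting | Best previous | This paper | Optimal? |
|---|---|---|---|
| Fixed vectors, assumption (A) | $4G$ [1] | $2G$ | yes, already for Gaussian noise |
| Projections, Gaussian noise | $4\sigma^2$ [2] | $2.5100\ldots\sigma^2$ | yes |
| $k$-sparse regression, any design (coefficient of $k\log(p/k)$) | $(4+o(1))\sigma^2$, from [2]; cf. [11] | $(2+o(1))\sigma^2$ | yes |
| Fixed vectors, bounded noise | $2L^2+\frac23LD$ [8] | $\frac12L^2+\frac12LD$ | not claimed |

In sparse regression, the constant 2 was known for orthogonal designs [12] and for i.i.d. Gaussian designs [13, 14].

## 2. The estimator and the main theorems

We treat fixed vectors and projections together. Let $(\Pi_\lambda)_{\lambda\in\Lambda}$ be a measurable family of orthogonal projections onto affine subspaces of $\mathbb R^n$. Write
$$\Pi_\lambda y=P_\lambda y+u_\lambda,\qquad k_\lambda=\operatorname{tr}P_\lambda,\qquad r_\lambda(y)=y-\Pi_\lambda y,$$
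where $P_\lambda$ is a linear orthogonal projection and $P_\lambda u_\lambda=0$.

We use a time horizon $T$ and a variance schedule $q$, chosen in one of two ways.

- **Case F (fixed vectors).** All $P_\lambda$ vanish, so $\Pi_\lambda y=f_\lambda$. Take
$$q(t)=t(1-t),\qquad T=1.$$
- **Case P (arbitrary projections).** Take
$$q(t)=1-t-e^{-2t},\qquad T=T_*=0.79681\ldots,$$
where $T_*$ is the positive zero of $q$.

Fix a prior $\pi$ and a scale $\gamma>0$. For $t\in(0,T]$ and $y,z\in\mathbb R^n$, define the probability measure
$$w_{t,y,z}(d\lambda)\ \propto\ \exp\Big(-\frac{t}{2\gamma}|r_\lambda(y)|^2-tk_\lambda-\sqrt{\frac{q(t)}{\gamma}}\;z\cdot r_\lambda(y)\Big)\pi(d\lambda).$$
With $Z\sim N(0,I_n)$ independent of $Y$, put
$$h_{t,z}(y)=\int\Pi_\lambda y\;w_{t,y,z}(d\lambda),\qquad \hat f=\frac1T\int_0^T\mathbb E_Z\,h_{t,Z}(Y)\,dt.\tag{2}$$
Section 3 shows that $\hat f$ is well defined for every prior.

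**Theorem 1 (fixed vectors).** In Case F, let $D=\sup_{\lambda,\lambda'}\|f_\lambda-f_{\lambda'}\|_\infty$. Suppose that one of the following holds.

(a) Assumption (A) holds and $\gamma\ge G$. Here $D=\infty$ is allowed.

(b) Each $\xi_i$ lies in an interval of length $L>0$, and $\gamma\ge L(L+D)/4$.

(c) For some $\sigma,b>0$ we have $\mathbb E|\xi_i|^m\le\frac12m!\,\sigma^2b^{m-2}$ for all $i$ and all integers $m\ge2$, and $\gamma\ge\sigma^2+(\sigma+\frac32b)D$.

Then, for every $f$ and every probability measure $\rho$,
$$\begin{aligned}\mathbb E|\hat f-f|^2&\le-2\gamma\,\mathbb E\log\int e^{-|Y-f_\lambda|^2/(2\gamma)}\pi(d\lambda)-\mathbb E|\xi|^2\\&\le\int|f_\lambda-f|^2\rho(d\lambda)+2\gamma\,\mathrm{KL}(\rho,\pi).\end{aligned}\tag{3}$$

Part (a) halves the remainder in [1, Theorem 1] with no additional hypothesis. Every consequence of (1), including the sparsity bounds of [1], therefore holds for $\hat f$ with $\beta=2G$.

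**Theorem 2 (projections).** In Case P, let $\xi\sim N(0,\sigma^2I_n)$ and $\gamma=\sigma^2$. Put $c_*=2/T_*=2.5100\ldots$. For every $f$ and $\rho$,
$$\mathbb E|\hat f-f|^2\le\int\mathbb E|\Pi_\lambda Y-f|^2\,\rho(d\lambda)+c_*\sigma^2\,\mathrm{KL}(\rho,\pi).$$

For $N(0,\sigma^2I_n)$ noise, define the minimax regrets
$$\mathcal R_{\rm fix}(M)=\sup_{n,\,f_1,\dots,f_M}\ \inf_{\tilde f}\ \sup_f\Big\{\mathbb E|\tilde f-f|^2-\min_j|f_j-f|^2\Big\},$$
$$\mathcal R_{\rm proj}(M)=\sup_{n,\,P_1,\dots,P_M}\ \inf_{\tilde f}\ \sup_f\Big\{\mathbb E|\tilde f-f|^2-\min_j\mathbb E|P_jY-f|^2\Big\}.$$
The infima are over all estimators, and the $P_j$ are linear orthogonal projections.

**Theorem 3 (optimality).** As $M\to\infty$,
$$\mathcal R_{\rm fix}(M)=(2+o(1))\,\sigma^2\log M,\qquad \mathcal R_{\rm proj}(M)=(c_*+o(1))\,\sigma^2\log M.$$
By contrast, for every choice of temperature $\beta=\beta(M)$, the EWA with uniform prior on $M$ fixed vectors has worst-case regret at least $(4-o(1))\sigma^2\log M$.

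Thus aggregating least-squares estimators is strictly harder than aggregating fixed vectors, and the improvement over [1] requires a different estimator.

The constant 2 can still be approached for subspaces, at the price of a larger dimension term.

**Theorem 4 (sparsity).** Let $\xi\sim N(0,\sigma^2I_n)$ and $0<\varepsilon<1$.

(i) Given finitely many linear orthogonal projections $P_j$ of ranks $k_j$ and a prior $(\pi_j)$, there is an explicit estimator $\tilde f$ such that, for all $f$,
$$\mathbb E|\tilde f-f|^2\le\min_j\Big\{|P_jf-f|^2+\frac{\sigma^2}{1-\varepsilon}\Big(2\log\frac1{\pi_j}+k_j\log\frac1\varepsilon\Big)\Big\}.$$

(ii) For every $X\in\mathbb R^{n\times p}$ there is an estimator $\tilde f$ such that, for all $f$ and all $\theta\in\mathbb R^p$, writing $k$ for the number of nonzero entries of $\theta$,
$$\mathbb E|\tilde f-f|^2\le|X\theta-f|^2+\frac{\sigma^2}{1-\varepsilon}\Big(2k\log\frac pk+k\log\frac{4e^2}{\varepsilon}+\log4\Big).$$
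Here $k\log(p/k)=0$ when $k=0$. If $k_0/p\to0$ and $\varepsilon=1/\log(p/k_0)$, the remainder is $(2+o(1))\sigma^2k\log(p/k)$, uniformly in $X$ and $1\le k\le k_0$. The constant 2 cannot be reduced for $X=I_p$.

### Origin of the ideas

In Case F with Gaussian noise, $tY+\sigma\sqrt{t(1-t)}\,Z$ has the law of $tf+\sigma W_t$, where $W$ is a Brownian motion. So (2) is a continuous-time version of the progressive mixture rule of Barron, Catoni and Yang (see [15]), run along a Brownian bridge. The Gaussian case of Theorem 1 is thereby closely related to the classical identities between relative entropy and integrated quadratic risk [16, 17].

Our proof uses a pointwise inequality for Stein's risk estimate, following the strategy of [1, 2]. We obtain that inequality by Gaussian interpolation of a free energy, a technique familiar from spin glass theory. The pointwise form allows non-Gaussian noise. Projections require a further ingredient, the estimate (9) below, which determines the schedule $q$ and the constant $c_*$.

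## 3. A pointwise inequality

By rescaling, we assume $\gamma=1$ in Sections 3 and 4. Set $\kappa=0$ in Case F and $\kappa=1$ in Case P. In both cases,
$$q'=1-2t-2\kappa q,\qquad q(0)=q(T)=0,\qquad 0<q(t)\le t\quad(0<t<T).\tag{4}$$
The last inequalities follow from strict concavity and $q'(0)=1$.

For a $C^1$ map $h:\mathbb R^n\to\mathbb R^n$, define
$$S[h](y)=|y-h(y)|^2+2\operatorname{div}h(y).$$
In particular, $S_\lambda:=S[\Pi_\lambda]=|r_\lambda|^2+2k_\lambda$.

**Proposition 5.** For every $y\in\mathbb R^n$,
$$\frac1T\int_0^T\mathbb E_Z\,S[h_{t,Z}](y)\,dt\le-\frac2T\log\int e^{-TS_\lambda(y)/2}\,\pi(d\lambda).$$

**Proof.** Write $s=\sqrt{q(t)}$ and $Q_\lambda=I-P_\lambda$. The measure $w_{t,y,z}$ is proportional to $e^{a_\lambda}\pi(d\lambda)$, where
$$a_\lambda=-\tfrac t2S_\lambda(y)-s\,z\cdot r_\lambda(y).$$
Angle brackets denote averages under this measure, and we drop the index $\lambda$ inside them. Put
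$$\bar r=\langle r\rangle,\qquad\bar P=\langle P\rangle,\qquad\delta_\lambda=r_\lambda-\bar r,\qquad V=\langle|\delta|^2\rangle.$$
Since $r_\lambda=Q_\lambda y-u_\lambda$ and $P_\lambda r_\lambda=0$,
$$\nabla_ya_\lambda=-tr_\lambda-sQ_\lambda z,\qquad\nabla_za_\lambda=-sr_\lambda.\tag{5}$$
We use repeatedly the rule $\partial\langle F\rangle=\langle\partial F\rangle+\langle(F-\langle F\rangle)\,\partial a\rangle$.

*Step 1: regularity.* Choose $R$ with $\pi\{|u_\lambda|\le R\}\ge1/2$. Let $\tau=s/t\le t^{-1/2}$ and $B=|y|+R+\tau|z|$. Completing the square shows that the density of $w_{t,y,z}$ is proportional to
$$\exp\big(-t|r_\lambda+\tau z|^2/2-tk_\lambda\big).$$
The $\pi$-integral of this function is at least $\frac12e^{-tB^2/2-n}$. Hence, for $x\ge0$,
$$w_{t,y,z}\{|r_\lambda+\tau z|>B+x\}\le2e^ne^{-tx^2/2}.$$
It follows that, for each $m\ge1$,
$$\langle|r|^m\rangle\le C_m\,t^{-m/2}(1+|y|+|z|)^m,\tag{6}$$
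where $C_m$ depends only on $m,n,R$. The case $m=1$ shows that (2) converges absolutely.

For $t>0$, the functions $|r_\lambda|^me^{a_\lambda}$ are bounded in $\lambda$, locally uniformly in $(t,y,z)$. We may therefore differentiate under the $\pi$-integral. By (6), all derivatives used below grow polynomially in $(y,z)$, locally uniformly in $t\in(0,T)$. This justifies differentiation under $\mathbb E_Z$ and Gaussian integration by parts.

*Step 2: the risk estimate.* Abbreviate $h=h_{t,z}=y-\bar r$. Then $|y-h|^2=\langle|r|^2\rangle-V$ and $\Pi_\lambda y-h=-\delta_\lambda$. By (5),
$$\operatorname{div}_yh=\langle k\rangle+\langle\delta\cdot(tr+sQz)\rangle=\langle k\rangle+tV+s\,z\cdot\bar P\bar r,\tag{7}$$
because $\langle Q\delta\rangle=\bar r-(I-\bar P)\bar r=\bar P\bar r$. Therefore
$$S[h]=\langle S\rangle-(1-2t)V+2s\,z\cdot\bar P\bar r.\tag{8}$$

*Step 3: the last term of (8).* In Case F this term vanishes. In Case P, (5) gives
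$$\partial_{z_i}\bar r=-s\langle\delta_i\,\delta\rangle,\qquad\partial_{z_i}\bar P=-s\langle\delta_i\,P\rangle,$$
where $\delta_i$ is the $i$th coordinate of $\delta$. Thus
$$\operatorname{div}_z(\bar P\bar r)=-s\langle\delta\cdot P\bar r\rangle-s\langle\delta\cdot\bar P\delta\rangle.$$
Since $P_\lambda r_\lambda=0$, we have $P_\lambda\bar r=-P_\lambda\delta_\lambda$. Using $P_\lambda\preceq I$ and $\bar P\succeq0$, we obtain
$$\operatorname{div}_z(\bar P\bar r)=s\,\langle\delta\cdot(P-\bar P)\delta\rangle\le sV.\tag{9}$$
Gaussian integration by parts gives $\mathbb E_Z[Z\cdot\bar P\bar r]\le s\,\mathbb E_ZV$. In both cases, (8) and (4) now yield
$$\mathbb E_ZS[h_{t,Z}]\le\mathbb E_Z\langle S\rangle-(1-2t-2\kappa q)\,\mathbb E_ZV=\mathbb E_Z\langle S\rangle-q'\,\mathbb E_ZV.\tag{10}$$

*Step 4: interpolation.* Define
$$A(t)=-2\,\mathbb E_Z\log\int e^{a_\lambda}\pi(d\lambda).$$
Since $\operatorname{div}_z\bar r=-sV$ and $2ss'=q'$, another integration by parts gives
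$$A'(t)=\mathbb E_Z\langle S\rangle+2s'\,\mathbb E_Z[Z\cdot\bar r]=\mathbb E_Z\langle S\rangle-q'\,\mathbb E_ZV.$$
This is exactly the right side of (10).

By Jensen's inequality and $q\le t$,
$$A(t)\ge-2\log\int e^{-(t-q)|r_\lambda|^2/2-tk_\lambda}\,\pi(d\lambda)\ge0.$$
Also, $A$ is continuous at $T$ by dominated convergence. Hence, for $0<t_0<T$,
$$\int_{t_0}^T\mathbb E_ZS[h_{t,Z}](y)\,dt\le A(T)-A(t_0)\le A(T).$$

By (6), (7) and $s\le\sqrt t$,
$$|\operatorname{div}_yh_{t,z}(y)|\le C(1+|y|+|z|)^2\quad\text{uniformly in }t.\tag{11}$$
The integrand is therefore bounded below, and we may let $t_0\downarrow0$. Finally, $q(T)=0$ gives $A(T)=-2\log\int e^{-TS_\lambda(y)/2}\pi(d\lambda)$. ∎

## 4. Proofs of Theorems 1 and 2

**Lemma 6.** Under the hypotheses of either theorem, with $\gamma=1$, every $h=h_{t,z}$ satisfies
$$\mathbb E[\xi\cdot h(Y)]\le\mathbb E\operatorname{div}h(Y).$$

**Proof.** For Theorem 2, this is Stein's identity.

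For Theorem 1, the case $D=0$ is trivial, so assume $D>0$. Fix $i$ and condition on the other noise coordinates. Let $\varphi(x)$ be the $i$th coordinate of $h(Y)$ when $\xi_i=x$. By (6), $\varphi$ grows at most linearly. It suffices to prove
$$\mathbb E[\xi_i\varphi(\xi_i)]\le\mathbb E\varphi'(\xi_i).\tag{12}$$
Writing $F_\lambda$ for the $i$th coordinate of $f_\lambda$, we have
$$\varphi'=t\langle(F-\langle F\rangle)^2\rangle\ge0,\qquad\varphi''=t^2\langle(F-\langle F\rangle)^3\rangle.$$
If $D<\infty$, then $|\varphi''|\le D\varphi'$, and hence
$$\varphi'(x')\le e^{D|x'-x|}\varphi'(x)\quad\text{for all }x,x'.\tag{13}$$

*(a)* Here $G\le1$. As in [1], centering and Tonelli's theorem give
$$\mathbb E[\xi_i\varphi(\xi_i)]=\int\varphi'(x)\,\mathbb E[\xi_i\mathbf 1\{\xi_i>x\}]\,dx=\mathbb E[g_i(\xi_i)\varphi'(\xi_i)]\le\mathbb E\varphi'(\xi_i).$$

*(b)* Here $L(L+D)\le4$. Every centered law on an interval is a mixture of centered laws on at most two points of that interval. So we may assume that $\xi_i$ takes the values $x_0<x_1$ with probabilities $1-\alpha$ and $\alpha$. Put $\ell=x_1-x_0\le L$ and $m=\sqrt{\varphi'(x_0)\varphi'(x_1)}$.

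By (13), on $[x_0,x_1]$ the function $\varphi'$ lies below both $\varphi'(x_0)e^{D(x-x_0)}$ and $\varphi'(x_1)e^{D(x_1-x)}$. These curves meet in $[x_0,x_1]$ at height $me^{D\ell/2}$. Integrating their minimum gives
$$\varphi(x_1)-\varphi(x_0)\le\frac{2me^{D\ell/2}-\varphi'(x_0)-\varphi'(x_1)}D\le\frac{2m(e^{D\ell/2}-1)}D\le\frac{m\ell}{1-D\ell/4}.$$
The last step uses $(e^x-1)/x\le(1-x/2)^{-1}$ for $0<x<2$. Since $\ell^2\le4(1-D\ell/4)$,
$$\begin{aligned}\mathbb E[\xi_i\varphi(\xi_i)]&=\alpha(1-\alpha)\,\ell\,(\varphi(x_1)-\varphi(x_0))\\&\le4\alpha(1-\alpha)m\le2\sqrt{\alpha(1-\alpha)}\,m\le\mathbb E\varphi'(\xi_i),\end{aligned}$$
where the last step is the arithmetic–geometric mean inequality.

*(c)* Put $x=bD$, so that $\sigma^2+\sigma D+\frac32x\le1$. By centering and (13),
$$\begin{aligned}\mathbb E[\xi_i\varphi(\xi_i)]&\le\varphi'(0)\,\mathbb E\Big[|\xi_i|\frac{e^{D|\xi_i|}-1}{D}\Big]\le\varphi'(0)\,\sigma^2\sum_{m\ge2}\frac m2x^{m-2}\\&=\varphi'(0)\,\sigma^2\frac{1-x/2}{(1-x)^2}\le\frac{\varphi'(0)\,\sigma^2}{1-3x/2}.\end{aligned}$$
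Also $\mathbb E\varphi'(\xi_i)\ge\varphi'(0)\,\mathbb Ee^{-D|\xi_i|}\ge\varphi'(0)(1-\sigma D)$. Inequality (12) follows from $(1-\sigma D)(1-3x/2)\ge\sigma^2$. ∎

**Proof of Theorems 1 and 2.** For $h=h_{t,z}$, Lemma 6 gives
$$\mathbb E|h(Y)-f|^2=\mathbb E|Y-h(Y)|^2+2\,\mathbb E[\xi\cdot h(Y)]-\mathbb E|\xi|^2\le\mathbb E\,S[h](Y)-\mathbb E|\xi|^2.$$
Average over $t$ and $Z$. The order of integration may be exchanged by (11) and Tonelli's theorem. Jensen's inequality and Proposition 5 give
$$\begin{aligned}\mathbb E|\hat f-f|^2&\le\frac1T\int_0^T\mathbb E|h_{t,Z}(Y)-f|^2\,dt\\&\le-\frac2T\,\mathbb E\log\int e^{-TS_\lambda(Y)/2}\pi(d\lambda)-\mathbb E|\xi|^2.\end{aligned}\tag{14}$$
By the Gibbs variational inequality, the right side is at most
$$\int\big(\mathbb ES_\lambda(Y)-\mathbb E|\xi|^2\big)\rho(d\lambda)+\frac2T\,\mathrm{KL}(\rho,\pi).$$

In Case F, the integrand equals $|f_\lambda-f|^2$ and $2/T=2$. In Case P, it equals $|r_\lambda(f)|^2+k_\lambda=\mathbb E|\Pi_\lambda Y-f|^2$ and $2/T=c_*$. Undoing the rescaling proves both theorems. ∎

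The middle term of (14) is the risk of $h_{t,Z}(Y)$ for a single draw of $Z$ and of $t$ uniform on $(0,T)$. Both theorems therefore hold for this randomized estimator, and for any Monte Carlo average of such draws. For a finite dictionary, one draw costs about as much as one EWA.

## 5. Proof of Theorem 3

Take $\sigma=1$. Theorems 1 and 2, with a uniform prior, give
$$\mathcal R_{\rm fix}(M)\le2\log M,\qquad\mathcal R_{\rm proj}(M)\le c_*\log M$$
for every $M$. For the lower bounds we use a block version of the classical single-spike prior (cf. [12]).

Split $\mathbb R^{Mk}$ into $M$ blocks of dimension $k$. Let $J$ be uniform on $\{1,\dots,M\}$, and let $U\in\mathbb R^k$ be independent of $J$. Let $f$ equal $U$ in block $J$ and zero elsewhere. Write $Y_{(j)}$ for the $j$th block of $Y$, and put
$$\mathcal L(y)=\mathbb E_U\,e^{U\cdot y-|U|^2/2}.$$
Both $k$ and the law of $U$ may depend on $M$.

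**Lemma 7.** Suppose that $\mathbb E|U|^4=O((\mathbb E|U|^2)^2)$ and that $\mathbb P(\mathcal L(Y_{(J)})>M^{1-\eta})\to0$ for some $\eta>0$. Then the Bayes risk for estimating $f$ is $(1-o(1))\,\mathbb E|U|^2$.

**Proof.** Let $\omega_j=\mathbb P(J=j\mid Y)$, and let $\hat J$ maximize $\omega_j$. Given $J=j$, the law of $Y$ has density $\mathcal L(Y_{(j)})$ with respect to the standard Gaussian law $\mathbb P_0$. Hence
$$\mathbb P\big(\hat J=J,\ \mathcal L(Y_{(J)})\le M^{1-\eta}\big)\le\frac1M\sum_jM^{1-\eta}\,\mathbb P_0(\hat J=j)=M^{-\eta}.$$
It follows that
$$\mathbb E\omega_J=\mathbb E\sum_j\omega_j^2\le\mathbb E\max_j\omega_j=\mathbb P(\hat J=J)\to0.$$

Block $J$ of $\mathbb E[f\mid Y]$ equals $\omega_J\bar U$, where $\bar U=\mathbb E[U\mid Y,J]$. So the Bayes risk is
$$\mathbb E|f|^2-\mathbb E\big[f\cdot\mathbb E[f\mid Y]\big]=\mathbb E|U|^2-\mathbb E[\omega_J\,U\cdot\bar U].$$
By the Cauchy–Schwarz and Jensen inequalities, the last expectation is at most $(\mathbb E\omega_J)^{1/2}(\mathbb E|U|^4)^{1/2}=o(\mathbb E|U|^2)$ in absolute value. ∎

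Fix $\eta\in(0,1/2)$.

**Fixed vectors.** Take $k=1$, the constant $U=\mu$ with $\mu^2=2(1-2\eta)\log M$, and $f_j=\mu e_j$. Then $\log\mathcal L(Y_{(J)})\sim N(\mu^2/2,\mu^2)$, so Lemma 7 applies. The oracle risk is zero. Hence
$$\mathcal R_{\rm fix}(M)\ge(1-o(1))\,2(1-2\eta)\log M.$$

**Projections.** Let $P_j$ project onto block $j$. For a fixed $v>1$, take $U\sim N(0,vI_k)$ with
$$k=\Big\lfloor\frac{2(1-2\eta)\log M}{v-\log(1+v)}\Big\rfloor.$$
Then
$$\log\mathcal L(y)=\frac{v|y|^2}{2(1+v)}-\frac k2\log(1+v),\qquad Y_{(J)}\sim N(0,(1+v)I_k).$$
By the law of large numbers, $\log\mathcal L(Y_{(J)})/\log M\to1-2\eta$ in probability. Also $\mathbb E|U|^4=v^2k(k+2)$. Lemma 7 shows that the Bayes risk is $(1-o(1))vk$, whereas $P_JY$ has risk $k$. Therefore
$$\liminf_{M\to\infty}\frac{\mathcal R_{\rm proj}(M)}{\log M}\ge(1-2\eta)\,\frac{2(v-1)}{v-\log(1+v)}.$$

Choose $v=T_*/(1-T_*)$. Then $\log(1+v)=2T_*$, and so
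$$v-\log(1+v)=\frac{T_*(2T_*-1)}{1-T_*}=T_*(v-1).$$
The lower bound becomes $(1-2\eta)c_*$. Letting $\eta\downarrow0$ proves both minimax statements.

**The EWA with $\beta<4$.** Take $n=1$, $f=0$ and the two candidates $x\pm H$, with $x,H>0$. The EWA equals $x+H\tanh(2H(\xi-x)/\beta)$, and the oracle risk is $(H-x)^2$. The regret divided by $H$ is
$$2x\Big(1+\mathbb E\tanh\frac{2H(\xi-x)}\beta\Big)-H\,\mathbb E\operatorname{sech}^2\frac{2H(\xi-x)}\beta.$$
As $H\to\infty$, this tends to $4x\,\mathbb P(\xi>x)-\beta\phi(x)$, where $\phi$ is the standard normal density. The limit is positive for large $x$, because $x\,\mathbb P(\xi>x)/\phi(x)\to1$.

So the worst-case regret is infinite. The same holds for every $M>2$: send the other candidates to infinity and apply Fatou's lemma.

**The EWA with $\beta\ge4$.** We repeat a bad candidate, as in [10, Proposition 1]. Take $n=1$, $f=f_1=0$ and $f_2=\dots=f_M=\mu>0$, with $\mu^2=4(1-\eta)\log M$. The log-odds of the total weight on $\mu$ are at least
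$$\log(M-1)-\frac{\mu^2+2\mu|\xi|}4,$$
which tends to infinity in probability. The regret is therefore $(1-o(1))\mu^2$, uniformly in $\beta\ge4$. Let $\eta\downarrow0$. ∎

## 6. Proof of Theorem 4

**(i)** We use Nemirovski's sample cloning [18]. With an independent $W\sim N(0,I_n)$, set
$$Y'=Y+\sigma\sqrt{\frac{1-\varepsilon}\varepsilon}\,W,\qquad Y''=Y-\sigma\sqrt{\frac\varepsilon{1-\varepsilon}}\,W.$$
These are independent Gaussian vectors with mean $f$. Their coordinate variances are $\gamma'=\sigma^2/\varepsilon$ and $\gamma=\sigma^2/(1-\varepsilon)$, respectively.

Conditionally on $Y'$, apply the Case F estimator to $Y''$, with scale $\gamma$, index set $\Lambda=\mathbb R^n$, vectors $f_\lambda=\lambda$, and prior
$$\pi=\sum_j\pi_j\,N(P_jY',\gamma'P_j).$$
Since $\gamma/(\gamma+\gamma')=\varepsilon$, a Gaussian integral gives, for each $j$,
$$\int e^{-|Y''-\lambda|^2/(2\gamma)}\pi(d\lambda)\ge\pi_j\,\varepsilon^{k_j/2}\exp\Big(-\frac{|(I-P_j)Y''|^2}{2\gamma}-\frac{|P_j(Y''-Y')|^2}{2(\gamma+\gamma')}\Big).$$
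Insert this in the first inequality of (3) and average over $Y'$. The risk is at most
$$2\gamma\log\frac1{\pi_j}+\gamma k_j\log\frac1\varepsilon+|P_jf-f|^2+\gamma(n-k_j)+\gamma k_j-\gamma n.$$
The last three terms cancel, which gives the claimed bound. Averaging the estimator over $W$ removes the randomization and does not increase the risk.

**(ii)** For $I\subseteq\{1,\dots,p\}$, let $P_I$ project onto the span of the corresponding columns of $X$. Take $\pi_I$ proportional to $2^{-|I|-1}\binom p{|I|}^{-1}$. These numbers sum to at most one. So, for $|I|=k$,
$$\log\frac1{\pi_I}\le k\log\frac{2ep}k+\log2.$$
If $I$ is the support of $\theta$, then $\operatorname{rank}P_I\le k$ and $|P_If-f|\le|X\theta-f|$. Part (i) now gives the inequality.

For the stated choice of $\varepsilon$, we have $\varepsilon\to0$ and $\log(1/\varepsilon)=o(\log(p/k))$, uniformly in $1\le k\le k_0$. This gives the asymptotic form.

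For optimality, take $X=I_p$. Put independent single-spike priors from Section 5 on $k$ disjoint groups of $\lfloor p/k\rfloor$ coordinates. The Bayes risks add. Hence every estimator has maximal risk at least $(2-o(1))\sigma^2k\log(p/k)$ over $k$-sparse vectors, which recovers the lower bound of [12]. ∎

## 7. Remarks

**Scope.** As in [1, 2], the bounds hold in expectation and the estimator uses the noise level. The lower bounds are for Gaussian noise and let $n$ grow with $M$.

**The bounded-noise corollary of [1].** Corollary 1 in the arXiv version of [1] asserts a bound for bounded symmetric noise assuming only that $|f_\lambda-f|^2/n$ is bounded. We compared Theorem 1(b) with [8] instead, because that corollary fails as stated.

To see this, take Rademacher noise, $f=0$, $f_1=-(\sqrt n-1)e_1$, $f_2=\sqrt n\,e_1$, the uniform prior and $\beta=10$. Up to exponentially small weights, the EWA selects $f_2$ when $\xi_1=1$ and $f_1$ otherwise. Its regret is $\sqrt n-\frac12+o(1)$, whereas the corollary would bound it by $10\log2$. Theorem 1 of [1] is not affected.
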